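\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spg}{\mathrm{Sp}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
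\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Isotropic subbundles and flag fibrations]{Isotropic subbundles of degenerate forms\\ and minimal sections of flag fibrations over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choe and Hitching found the sharp bound on the degree of a maximal Lagrangian subbundle of a symplectic bundle over a curve. We determine the optimal bound for isotropic subbundles of an arbitrary alternating form, with no nondegeneracy assumption, and describe the induced strata for generically nondegenerate forms. We also prove a bound of Hirschowitz type for every fibration whose generic fiber is a form of a flag variety and has Picard rank one, whatever its singular fibers. These results follow from a maximal rank theorem for torsors under group schemes which need be neither constant nor reductive.
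\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $X$ of genus $g \ge 1$, with function field $K$. Let $\pi \colon Y \to X$ be a surjective morphism from a smooth projective variety. We call $Y$ a \emph{flag fibration} if its geometric generic fiber is a flag variety $G/P$ of positive dimension. No condition is placed on the singular fibers or on the monodromy. The \emph{Segre invariant} of $Y$ is
\[
s(Y) := \min \{ \deg N_\sigma \ : \ \sigma \text{ a section of } \pi \},
\]
where $N_\sigma$ denotes the normal bundle.

This invariant has been studied when $Y$ is the $G/P$-bundle associated to a principal $G$-bundle. In that case Holla and Narasimhan \cite{HN} proved that $s(Y) \le g \dim (G/P)$, extending results of Nagata \cite{Nag}, Mukai--Sakai \cite{MS} and Nitsure \cite{Nit}. For Grassmannian bundles the sharp bound is due to Hirschowitz \cite{Hir}, and the resulting strata were described in \cite{BPL} and \cite{RT}. Our starting point is the symplectic case.

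\begin{proposition}[Choe--Hitching \cite{CH1}] \label{CH}
Assume $g \ge 2$. A symplectic bundle of rank $2r$ has a Lagrangian subbundle of degree at least $-\lceil r(g-1)/2 \rceil$, and a general one has none of larger degree. For $1 \le e \le g-1$, the semistable symplectic bundles of rank four having a Lagrangian subbundle of degree at least $-e$ form an irreducible variety of dimension $7(g-1)+3e$.
\end{proposition}

The same authors later described the Lagrangian strata in every rank, and treated maximal isotropic subbundles of orthogonal bundles \cite{CH2, CH3}. Recently Hitching and Zamora \cite{HZ} obtained a sharp bound for the Borel subgroup of $\GL_3$, under congruence conditions on the degree and the genus. All these results concern fiber bundles, so the forms involved are nondegenerate at every point. Forms which degenerate occur in the theory of small zeros over function fields, where one has estimates for the heights of isotropic subspaces; see for example \cite{CFH}.

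In this paper we obtain sharp bounds in the presence of arbitrary degenerations. Recall that the \emph{index} of a Fano manifold $F$ is the largest integer dividing $K_F$ in $\Pic F$.

\begin{theorem} \label{thmA}
Let $Y \to X$ be a flag fibration whose general fiber has dimension $m$ and index $\iota$. If $\Pic (Y_K)$ has rank one, then
\[
s(Y) \le m(g-1) + \iota - 1 .
\]
Moreover, $Y$ belongs to an irreducible family of flag fibrations, all isomorphic to $Y$ \'etale locally on $X$, whose very general member satisfies $s \ge m(g-1)$.
\end{theorem}

We do not assume that $-K_Y$ is relatively nef. The Picard rank is taken over $K$, so the general fiber may have larger Picard rank. A version for arbitrary Picard rank is given in Theorem \ref{classes}. For the Lagrangian Grassmannian bundle of a symplectic bundle of rank $2r$ we have $m = r(r+1)/2$, $\iota = r+1$ and $\deg N_\sigma \in (r+1)\Z$, and we recover the bound in Proposition \ref{CH}.

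Next, let $V$ be a vector bundle of rank $n \ge 2$ and degree $v$, let $L$ be a line bundle of degree $\ell$, and let $\omega \colon \wedge^2 V \to L$ be any homomorphism. Let $1 \le r \le (n+1)/2$; this is the range in which isotropic subbundles of rank $r$ always exist. For a subbundle $S$ of rank $r$ and degree $d$, put
\begin{align*}
\lambda(d) &:= \chi(\Hom(S, V/S)) = rv - nd - r(n-r)(g-1), \\
\rho(d) &:= \lambda(d) - \chi(\wedge^2 S^* \otimes L) = \lambda(d) + (r-1)d - \tbinom{r}{2}(\ell - g + 1).
\end{align*}
Set $\delta := n\ell/2 - v$. If $\omega$ is generically nondegenerate, $\delta$ is the number of zeros of its Pfaffian. Finally, define
\begin{equation} \label{defc}
c := \begin{cases}
(n-2r+1)(g-1-\delta) & \text{if $n$ is odd and $\delta < g-1$,} \\
(n-2r+1)(2g-2-\delta) + g-1 & \text{if $n$ is even and $\delta < 0$,} \\
0 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem} \label{thmB}
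Fix $n$, $r$, $v$, $L$ as above, and an integer $d$. The following are equivalent.
\begin{enumerate}
\item For every $V$ of rank $n$ and degree $v$ and every $\omega \colon \wedge^2 V \to L$, there is an isotropic subbundle of rank $r$ and degree at least $d$.
\item $\lambda(d) \ge 0$ and $\rho(d) + c \ge 0$.
\end{enumerate}
\end{theorem}

For $n = 2r$, this says that every alternating form has an isotropic subbundle of rank $r$ and degree at least
\[
\left\lfloor \frac{v - r(g-1)}{2} - \frac{r-1}{2(r+1)} \max \{ \delta, 0 \} \right\rfloor ,
\]
and that this number is optimal for all $r$, $v$, $L$. In particular, the bound of Proposition \ref{CH} holds for every $\cO_X$-valued alternating form on a bundle of degree zero, whatever its rank.

Now suppose that $n$ is even and $\delta \ge 0$. Let $\cA$ be the stack of pairs $(V, \omega)$ with the given invariants such that $\omega$ is generically nondegenerate. Let $\cA_d \subseteq \cA$ be the locus of pairs having an isotropic subbundle of rank $r$ and degree at least $d$.

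\begin{theorem} \label{thmC}
The stack $\cA$ is smooth and irreducible of dimension $\binom{n+1}{2}(g-1) + (n-1)\delta$. For each $d$, the locus $\cA_d$ is closed and irreducible of codimension $\max \{ 0, -\rho(d) \}$. If $\rho(d) < 0$, a general member of $\cA_d$ has exactly one isotropic subbundle of rank $r$ and degree at least $d$, and its degree is $d$.
\end{theorem}

For $n = 4$, $r = 2$, $v = \ell = 0$ and $d = -e \ge 1-g$, the dimension of $\cA_d$ is $7(g-1)+3e$, as in Proposition \ref{CH}.

As with the Terracini argument of \cite{CH1}, the problem is to compute $h^1(N_\sigma)$ for a general section of a general twist of $Y$. We do this by taking two sections of the same twist. Their relative position is a homogeneous space with two natural foliations, and we show that the foliation generated by these two accounts for all of $H^0(N_\sigma)$. The use of slopes of tensor products to control the Lie bracket goes back to Miyaoka \cite{Miy}. Foliations were used to explain the failure of freeness for curves of large degree by Lehmann, Riedl and Tanimoto \cite{LRT}. In our situation homogeneity yields an exact formula in every degree.

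In \S2 we set up the deformation theory, and in \S3 we prove the maximal rank theorem. Theorem \ref{thmA} is proven in \S4, and Theorems \ref{thmB} and \ref{thmC} in \S5. Two constructions by elementary transformations are deferred to \S6.

\section{Sections of twisted varieties}

Let $\cG$ be a smooth affine group scheme over $X$ with connected fibers, and write $G = \cG_{\overline{K}}$. We do not assume that $G$ is reductive. The stack $\Bun_\cG$ of $\cG$-torsors is algebraic, locally of finite type and smooth \cite[Proposition 1]{Hei}.

\subsection{The stack of sections}

\begin{definition}
A \emph{$\cG$-variety} is a smooth irreducible variety $Y$ with a dominant morphism to $X$ and an action of $\cG$, which admits a linearized relatively ample line bundle, and such that $G$ has a dense orbit $Y^\circ$ in $Y_{\overline{K}}$.
\end{definition}

A torsor $E$ defines a twist $Y^E = E \times^{\cG} Y$, which is isomorphic to $Y$ \'etale locally on $X$. Invariant subsets and linearized sheaves on $Y$ induce such objects on $Y^E$, and we denote them by the same symbols. Since $Y^E$ is smooth, every section of $Y^E \to X$ lies in the locus $Y^{\sm}$ where the map to $X$ is smooth.

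Let $\Sigma(Y)$ be the stack of pairs $(E, \sigma)$, where $\sigma$ is a section of $Y^E$ lying generically in the dense orbit. It is representable, separated and locally of finite type over $\Sigma(X) = \Bun_\cG$, and is a countable union of open substacks of finite type. We write $T_\sigma := \sigma^* T_{Y^{\sm}/X}$.

\begin{lemma} \label{smooth}
\begin{enumerate}
\item $\Sigma(Y)$ is smooth, of dimension $\chi(T_\sigma) - \chi(\ad E)$ at $(E, \sigma)$.
\item For a general point $(E, \sigma)$ of any component, $\sigma$ misses any given invariant closed subset of codimension at least two, and is transverse to any given reduced invariant divisor.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair $(E, \sigma)$ is a section of the smooth morphism $[Y^{\sm}/\cG] \to X$. The tangent complex of this morphism pulls back to
\[
C_\sigma = [\, \ad E \to T_\sigma \,],
\]
placed in degrees $-1$ and $0$. The cokernel is torsion, because $\sigma$ lies generically in the dense orbit. As $X$ is a curve, it follows that $\HH^1(C_\sigma \otimes M) = 0$ for every line bundle $M$. Taking $M = \cO_X$ gives (1).

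Taking $M = \cO_X(-x)$ for all $x \in X$ shows that the evaluation map $X \times \Sigma(Y) \to [Y^{\sm}/\cG]$ is smooth. The inverse image of a subset of codimension at least two therefore has codimension at least two, and dominates no component of $\Sigma(Y)$. The inverse image of a reduced divisor is reduced, so its general fiber over $\Sigma(Y)$ is reduced. This proves (2).
\end{proof}

We shall often use (2) in the following way. Consider a $G$-invariant subbundle of the tangent bundle of $Y^\circ$ which is defined over $K$. It extends uniquely to a saturated subsheaf $\cD \subseteq T_{Y^{\sm}/X}$. This is $\cG$-invariant, and is a subbundle outside an invariant closed subset of codimension at least two. Thus $\sigma^* \cD$ is a subbundle of $T_\sigma$ for general $(E, \sigma)$.

\subsection{Equivariant maps}

Let $f \colon Y \to B$ be a dominant equivariant morphism of $\cG$-varieties. It induces a representable morphism $f_* \colon \Sigma(Y) \to \Sigma(B)$. We put
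\[
N_\sigma := \Ker ( T_\sigma \to T_{f \sigma} ).
\]
When $B = X$, this is the normal bundle of $\sigma$.

\begin{lemma} \label{differential}
\begin{enumerate}
\item The tangent space at $\sigma$ to the fiber of $f_*$ is $H^0(N_\sigma)$.
\item If $f_*$ is smooth at $(E, \sigma)$, then $H^1(N_\sigma) = 0$.
\item If $f$ is smooth along $\sigma$, the cokernel of $df_*$ is $H^1(N_\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D = [T_\sigma \to T_{f\sigma}]$, in degrees $0$ and $1$. The tangent space to the fiber is $\HH^0(D) = H^0(N_\sigma)$. The triangle $D \to C_\sigma \to C_{f\sigma}$ and the vanishing of $\HH^1(C_\sigma)$ identify the cokernel of $df_*$ with $\HH^1(D)$. This group contains $H^1(N_\sigma)$, and equals it if $T_\sigma \to T_{f\sigma}$ is surjective.
\end{proof}

\subsection{A slope condition}

We say that a vector bundle over $X$ has \emph{property} (P) if all its quotients have nonnegative Euler characteristic. Equivalently, all its Harder--Narasimhan slopes are at least $g-1$.

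\begin{lemma} \label{P}
A bundle $U$ with $H^1(U) = 0$ has property \textup{(P)}. This property is preserved by extensions and tensor products, and passes from $U$ to $U'$ if there is a generically surjective map $U \to U'$.
\end{lemma}

\begin{proof}
Only the assertion on tensor products needs comment. In characteristic zero a tensor product of semistable bundles is semistable, so minimal slopes add. Since $g \ge 1$, we have $2(g-1) \ge g-1$.
\end{proof}

\section{A maximal rank theorem}

Let $f \colon Y \to B$ be as in \S2.2. Fix a point $y \in Y^\circ$, and let $H \subseteq G_b$ be the stabilizers in $G$ of $y$ and $b = f(y)$. Throughout this section we assume:
\begin{enumerate}
\item[(a)] $f$ is smooth on $Y^{\sm}$ outside a closed subset of codimension at least two;
\item[(b)] $H$ is connected;
\item[(c)] $G$ has finitely many orbits on $Y^\circ \times_{B^\circ} Y^\circ$.
\end{enumerate}
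A connected closed subgroup $Q$ with $H \subseteq Q \subseteq G_b$ will be called \emph{admissible} if the fibration $Y^\circ = G/H \to G/Q$ is defined over $K$. There are finitely many such $Q$, since $H \backslash G_b / H$ is finite by (c). The relative tangent bundle of this fibration extends to a saturated subsheaf $\cD_Q \subseteq T_{Y^{\sm}/X}$. For general $(E, \sigma)$ we obtain a subbundle $\sigma^* \cD_Q \subseteq N_\sigma$.

\begin{theorem} \label{maxrank}
Let $(E, \sigma)$ be a general point of a component $\Sigma$ of $\Sigma(Y)$, and let $Z \subseteq \Sigma(B)$ be the closure of $f_*(\Sigma)$. Then
\[
\codim Z \ = \ h^1(N_\sigma) \ = \ \max_{Q \ \mathrm{admissible}} \left\{ - \chi ( N_\sigma / \sigma^* \cD_Q ) \right\}.
\]
\end{theorem}

For the proof, let $\Sigma_1$ and $\Sigma_2$ be components of $\Sigma(Y)$, possibly equal, whose images have the same closure $Z$. Give $Z$ the reduced structure. By generic smoothness there are dense open substacks $\Sigma_i' \subseteq \Sigma_i$ which are smooth over the smooth locus of $Z$. Let $\cR$ be any component of the nonempty smooth stack $\Sigma_1' \times_Z \Sigma_2'$. It is open in $\Sigma(Y) \times_{\Sigma(B)} \Sigma(Y)$, and both projections $\cR \to \Sigma_i$ are smooth.

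At the generic point of $X$, a triple $(E, \sigma_1, \sigma_2) \in \cR$ determines a $G$-orbit in $Y^\circ \times_{B^\circ} Y^\circ$. This orbit is defined over $K$, since Galois conjugate trivializations of $E_{\overline{K}}$ differ by an element of $G$. By (c), the same orbit $O$ occurs for all general points of $\cR$. Choose a point $(y, y_2) \in O$, let $H_1 = H$ and $H_2$ be the stabilizers of $y$ and $y_2$, and let $Q(\cR)$ be the subgroup generated by $H_1$ and $H_2$. It is closed and connected by (b). Another choice of $y_2$ conjugates $H_2$ by an element of $H$, and so gives the same subgroup. The fibration $Y^\circ \to G/Q(\cR)$ thus depends only on $O$, and therefore $Q(\cR)$ is admissible.

\begin{lemma} \label{key}
For $Q = Q(\cR)$ and a general point $(E, \sigma_1)$ of $\Sigma_1$, we have $\chi(\sigma_1^* \cD_Q) = h^0(N_{\sigma_1})$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $\Omega$ be the functorial resolution of the closure of $O$ in $Y \times_B Y$. This resolution is projective, is an isomorphism over the smooth locus, and commutes with smooth morphisms \cite[Theorem 3.36]{Kol}. Hence the action of $\cG$ lifts, and $\Omega$ is a $\cG$-variety with dense orbit $O$. Write $p_1, p_2 \colon \Omega \to Y$ for the projections, and $\cT_i \subseteq T_{\Omega^{\sm}/X}$ for the saturated subsheaf which equals $\Ker (dp_i)$ on $O$.

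By the valuative criterion, a pair of sections lying generically in $O$ lifts uniquely to a section of $\Omega^E$. So the map
\[
\Sigma(\Omega) \to \Sigma(Y) \times_{\Sigma(B)} \Sigma(Y)
\]
is injective on geometric points, and its image contains the general point of $\cR$. As we are in characteristic zero, it is \'etale at the point $(E, \tau)$ lying over a general $(E, \sigma_1, \sigma_2) \in \cR$. It follows that $p_{1*}$ and $p_{2*}$ are smooth at $(E, \tau)$. By Lemma \ref{differential} (2),
\begin{equation} \label{vanish}
H^1(\tau^* \cT_1) = H^1(\tau^* \cT_2) = 0 .
\end{equation}
Furthermore, the fiber of $\cR \to \Sigma_2$ is open in the fiber of $f_*$. By Lemma \ref{differential} (1), we get an isomorphism
\begin{equation} \label{iso}
dp_1 \colon H^0(\tau^* \cT_2) \xrightarrow{\ \sim\ } H^0(N_{\sigma_1}).
\end{equation}

\textit{Step 2.} We show that $\sigma_1^* \cD_Q$ has property (P). Let $\cE_0$ be the saturation of $\cT_1 + \cT_2$ in $T_{\Omega^{\sm}/X}$, and let $\cE_{j+1}$ be the saturation of $\cE_j + [\cE_j, \cE_j]$. These sheaves are invariant, and the sequence becomes constant, with value $\cE$ say. By Lemma \ref{smooth} (2), all of them are subbundles along $\tau$.

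The bundle $\tau^* \cE_0$ has property (P) by (\ref{vanish}) and Lemma \ref{P}. The Lie bracket induces an $\cO$-linear map
\[
\cE_j \otimes \cE_j \to \cE_{j+1} / \cE_j .
\]
Being equivariant and generically surjective, it is surjective at every point of $O$. Its pullback by $\tau$ is therefore generically surjective. By Lemma \ref{P} and induction, $\tau^* \cE$ has property (P).

Write $\fh_i = \Lie H_i$. At $(y, y_2)$, the fiber of $\cT_i$ is $\fh_i / (\fh_1 \cap \fh_2)$. Hence the fiber of $\cE$ is $\mathfrak{q} / (\fh_1 \cap \fh_2)$, where $\mathfrak{q}$ is the Lie algebra generated by $\fh_1$ and $\fh_2$. In characteristic zero, $\mathfrak{q} = \Lie Q$; see \cite[\S7]{Bor}. Thus $dp_1$ gives a generically surjective map $\tau^* \cE \to \sigma_1^* \cD_Q$, and the claim follows.

\textit{Step 3.} Let $M \subseteq \sigma_1^* \cD_Q$ be the image of $\tau^* \cT_2$ under $dp_1$. Then $H^1(M) = 0$ by (\ref{vanish}), and $H^0(M) = H^0(N_{\sigma_1})$ by (\ref{iso}). Step 2 gives $\chi(\sigma_1^* \cD_Q / M) \ge 0$. Therefore
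\[
h^0(N_{\sigma_1}) = \chi(M) \le \chi(\sigma_1^* \cD_Q) \le h^0(\sigma_1^* \cD_Q) \le h^0(N_{\sigma_1}),
\]
and equality holds throughout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maxrank}]
By (a) and Lemma \ref{smooth} (2), $f$ is smooth along $\sigma$. Generic smoothness and Lemma \ref{differential} (3) give $\codim Z = h^1(N_\sigma)$. For every admissible $Q$,
\[
h^1(N_\sigma) \ge h^1(N_\sigma / \sigma^* \cD_Q) \ge -\chi(N_\sigma / \sigma^* \cD_Q).
\]
Take $\Sigma_1 = \Sigma_2 = \Sigma$ and $Q = Q(\cR)$. By Lemma \ref{key}, the last term is then $h^0(N_\sigma) - \chi(N_\sigma) = h^1(N_\sigma)$.
\end{proof}

The number $\chi(\sigma) := \chi(T_\sigma) - \chi(T_{f\sigma})$ is the difference of the dimensions of $\Sigma(Y)$ and $\Sigma(B)$ at the corresponding points. It is locally constant, and equals $\chi(N_\sigma)$ for general $\sigma$.

\begin{corollary} \label{primitive}
Suppose that $G_b$ is connected, that $H$ is a parabolic subgroup of $G_b$, and that $H$ and $G_b$ are the only admissible subgroups. Let $\Sigma$ be a component of $\Sigma(Y)$, on which $\chi(\sigma) = \chi$.
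\begin{enumerate}
\item If $\chi \ge 0$, then $\Sigma$ dominates a component of $\Sigma(B)$.
\item If $\chi < 0$, then the closure $Z$ of $f_*(\Sigma)$ has codimension $-\chi$. Over a very general point of $Z$ there is exactly one point $\sigma'$ of $\Sigma(Y)$ with $\chi(\sigma') \le \chi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{maxrank} gives $\codim Z = \max \{ 0, -\chi \}$, so only the uniqueness remains. Let $z \in Z$ be very general, let $\sigma \in \Sigma_1 := \Sigma$ lie over $z$, and let $\sigma'$ be a point over $z$ with $\chi(\sigma') \le \chi$. Let $\Sigma_2$ be the component containing $\sigma'$. The closure of $f_*(\Sigma_2)$ contains $Z$, as $z$ is very general, and has codimension $-\chi(\sigma') \ge -\chi$. So it equals $Z$, and both $\Sigma_i$ are generically finite over $Z$. Hence $(\sigma, \sigma')$ lies in one of the components $\cR$ considered above.

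If the orbit $O$ were not the diagonal, then $H_2 \ne H_1$, because a parabolic subgroup is its own normalizer. We would get $Q(\cR) = G_b$, and Lemma \ref{key} would give $\chi = h^0(N_{\sigma_1}) \ge 0$. So $O$ is the diagonal. The two sections then agree at a general point of $\cR$, and hence on all of $\cR$. Thus $\sigma' = \sigma$.
\end{proof}

\section{Upper bound on $s(Y)$}

Let $\pi \colon Y \to X$ be a flag fibration, with general fiber $F$. The identity component $G_K$ of $\mathrm{Aut}(Y_K)$ is a semisimple group over $K$, acting transitively on the geometric generic fiber. It is quasi-split by Steinberg's theorem \cite{Ste}, so $Y_K$ has a rational point. Hence $Y_K$ is a rational variety over $K$ \cite[Theorem 21.20]{Bor}, and in particular satisfies weak approximation.

\subsection{Twists of a flag fibration}

Let $\cH$ be a $\pi$-ample line bundle. Replacing $\cH$ by a power, we may assume that it is $\pi$-very ample and that its restriction to $Y_K$ is $G_K$-linearized. The schematic closure of $G_K$ in $\GL(\pi_* \cH)$ is a flat affine group scheme over $X$, and by flatness it preserves $Y \subseteq \pp(\pi_* \cH)$. By group smoothening \cite[\S7.1, Theorem 5]{BLR}, finitely many dilatations in special fibers produce a smooth affine group scheme mapping to it, with the same generic fiber. Let $\cG$ be the fiberwise identity component of the latter.

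Then $Y$ is a $\cG$-variety and $\cH$ is linearized. Conditions (a)--(c) hold for $B = X$, the last by the Bruhat decomposition. Let $\Bun_\cG^0$ be the connected component of the trivial torsor. It is irreducible, being smooth.

By a \emph{section class} we mean a formal sum $\beta = \sigma_0 + \xi$, where $\sigma_0$ is a section of $Y$ and $\xi \in H_2(F, \Z)$ is arbitrary, not necessarily effective. For a line bundle $M$ on $Y^{\sm}$, we put $M \cdot \beta = \deg \sigma_0^* M + M|_F \cdot \xi$. We say that $(E, \sigma)$ \emph{has class} $\beta$ if $\deg \sigma^* M = M \cdot \beta$ for every linearized $M$. This condition is open and closed on $\Sigma(Y)$. The next lemma will be proven in \S6.1.

\begin{lemma} \label{reglue}
For every section class $\beta$ there is a pair $(E, \sigma)$ of class $\beta$ with $E \in \Bun^0_\cG$.
\end{lemma}

For an admissible subgroup $Q$, define
\[
\chi_Q(\beta) := \det ( T_{Y^{\sm}/X} / \cD_Q ) \cdot \beta - (g-1) \dim (G/Q).
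\]

\begin{theorem} \label{classes}
Let $Y$ be any flag fibration and $\beta$ a section class.
\begin{enumerate}
\item For very general $E \in \Bun^0_\cG$, the twist $Y^E$ has a section of class $\beta$ if and only if $\chi_Q(\beta) \ge 0$ for all admissible $Q$.
\item If these inequalities hold, then $Y$ itself has a section $\sigma$ with $\cH \cdot \sigma \le \cH \cdot \beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{maxrank}, every component of $\Sigma(Y)$ of class $\beta$ has image of codimension $\max_Q \{ -\chi_Q(\beta) \}$. By Lemma \ref{reglue}, at least one such component lies over $\Bun^0_\cG$. This proves (1).

In the situation of (2), we can therefore find a family of torsors over a smooth pointed curve such that the special member is trivial and, after a finite base change, the generic twist has a section of class $\beta$. The limit of this section is an effective $1$-cycle on $Y$, of degree one over $X$ and of $\cH$-degree $\cH \cdot \beta$. It is the sum of a section and of vertical curves, and $\cH$ is positive on the latter.
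\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

Assume that $\Pic(Y_K)$ has rank one. Then $H$ and $G$ are the only admissible subgroups. Indeed, for any other one, the anticanonical bundle of $G/Q$ would pull back to a line bundle on $Y_K$ which is nef, but neither ample nor numerically trivial. Replacing $\cH$ by a power, we may write
\[
\cH \cong \cO_Y( -a K_{Y/X} + D )
\]
with $a > 0$ and $D$ a vertical divisor.

A section meets each fiber transversally, in a single component, which has multiplicity one. In each fiber meeting $D$, choose among the components of multiplicity one a component whose coefficient in $D$ is smallest. There are formal sections through these components, so by weak approximation there is a section $\sigma_0$ of $Y$ meeting all of them. Then
\begin{equation} \label{minD}
D \cdot \sigma \ge D \cdot \sigma_0 \quad \text{for every section $\sigma$ of $Y$.}
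\end{equation}

The numbers $-K_F \cdot \xi$ for $\xi \in H_2(F, \Z)$ are all the multiples of $\iota$. So we may choose $\beta = \sigma_0 + \xi$ with
\[
m(g-1) \le -K_{Y/X} \cdot \beta \le m(g-1) + \iota - 1 .
\]
Then $\chi_H(\beta) \ge 0$ and $\chi_G(\beta) = 0$. Let $\sigma$ be the section given by Theorem \ref{classes} (2). Using (\ref{minD}) and $D \cdot \xi = 0$, we get
\[
a \deg N_\sigma = \cH \cdot \sigma - D \cdot \sigma \le \cH \cdot \beta - D \cdot \beta = -a K_{Y/X} \cdot \beta .
\]
This is the required bound.

Finally, by Lemma \ref{smooth} (1), a component of $\Sigma(Y)$ on which $\deg N_\sigma < m(g-1)$ cannot dominate $\Bun_\cG^0$. Hence $s(Y^E) \ge m(g-1)$ for very general $E \in \Bun^0_\cG$. \qed

\begin{remark}
(1) Corollary \ref{primitive} (2) also describes the special twists. A component of $\Sigma(Y)$ on which $\deg N_\sigma = s < m(g-1)$ has image of codimension $m(g-1) - s$. A very general twist in this image has Segre invariant $s$ and a unique minimal section.

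(2) The hypothesis $g \ge 1$ is necessary. For $Y = F \times \pp^1$ we have $s(Y) = 0$, whereas $-m + \iota - 1 < 0$ unless $F = \pp^m$. We do not know whether the bound of Theorem \ref{thmA} holds for Fano fibers which are not homogeneous.
\end{remark}

\section{Isotropic subbundles of alternating forms}

We return to the notation of Theorem \ref{thmB}. A pair $(V, \omega)$ has an isotropic subbundle of rank $r$ and degree at least $d$ if and only if it has an isotropic subsheaf of rank $r$ and degree $d$. By properness of the Quot scheme, this is a closed condition in families.

\subsection{The stratification on $\cA$} \label{strata}

Let $n$ be even, and take $\cG = \GL_n \times X$. Let $B$ be the total space of $\Hom(\wedge^2 \cO_X^{n}, L)$, and let
\[
Y = \{ (\omega, S) \in B \times \Gr(r, n) \ : \ \omega|_{\wedge^2 S} = 0 \}.
\]
This is a vector bundle over $X \times \Gr(r,n)$. Both are $\cG$-varieties, the dense orbits being given by the nondegeneracy of $\omega$. The stack $\cA$ is the part of $\Sigma(B)$ where $\deg V = v$. Let $\Sigma_d$ be the part of $\Sigma(Y)$ where $\deg V = v$ and $\deg S = d$. The following is proven in \S6.2.

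\begin{lemma} \label{irred}
Suppose $\delta \ge 0$. Then $\cA$ and $\Sigma_d$ are nonempty and irreducible, and $\cA_d$ is the closure of the image of $\Sigma_d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{smooth}, $\cA$ is smooth of dimension $\chi(\wedge^2 V^* \otimes L) - \chi(\End V)$, which is the stated number.

We check the hypotheses of Corollary \ref{primitive} for the projection $f \colon Y \to B$. The cokernel of $df$ at $(\omega, S)$ is that of the map $\Hom(S, \C^n/S) \to \wedge^2 S^*$ induced by $\omega$, namely $\wedge^2 (S \cap \Ker \omega)^*$. So $f$ fails to be smooth exactly where $S \to (\C^n/S)^*$ has a kernel of dimension at least two. The entries of this matrix are independent fiber coordinates on $Y$. Hence this locus is empty or has codimension $2(n-2r+2) \ge 4$, and (a) holds. The group $H$ is a maximal parabolic subgroup of $G_b = \Spg_n$, which gives the remaining hypotheses.

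On $\Sigma_d$ we have $\chi(\sigma) = \rho(d)$. The theorem now follows from Lemma \ref{irred} and Corollary \ref{primitive}. The uniqueness passes from a very general to a general member of $\cA_d$, because it is a constructible condition on the fibers of the Quot scheme.
\end{proof}

\subsection{Forms with a radical} \label{radical}

Now let $(V, \omega)$ be arbitrary. Let $R = \Ker ( V \to V^* \otimes L )$, a subbundle of rank $k \equiv n \bmod 2$. The form induced on $W = V/R$ is generically nondegenerate. Let $\varepsilon \ge 0$ be the number of zeros of its Pfaffian. We abbreviate
\[
\gamma = g-1, \qquad a = \deg R - \frac{k \ell}{2} = \varepsilon - \delta, \qquad u = \frac{d}{r} - \frac{\ell}{2} + \gamma .
\]
In this notation,
\begin{equation} \label{lr}
\frac{\lambda(d)}{r} = -\delta + r\gamma - nu, \qquad \frac{\rho(d)}{r} = -\delta + \frac{r+1}{2} \gamma - (n-r+1)u .
\end{equation}
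Write $\rho_{W,j}$ for the function $\rho$ attached to subbundles of rank $j$ in $W$. Substitution gives
\begin{align}
\rho(d) &= \rho_{W,r}(d) + r(a - ku), \label{transv} \\
\rho(d) + \Delta &= \rho_{W, r-k}(d - \deg R) \quad \text{if } k \le r, \label{contain}
\end{align}
where
\[
\Delta := (n-2r+1)a + k \varepsilon + k \left( n - 2r + \frac{k+1}{2} \right) \gamma .
\]
The last term in (\ref{transv}) is $\chi(\Hom(S, R))$ for $S$ of rank $r$ and degree $d$.

To parameterize such pairs, fix $R_0 = \C^k \subseteq \C^n$ with quotient $W_0$. Let $\cG$ be the constant group scheme given by the stabilizer of $R_0$ in $\GL_n$, and let $B_k$ be the total space of $\Hom(\wedge^2 W_0 \otimes \cO_X, L)$. Then $\Sigma(B_k)$ parameterizes the pairs $(V, \omega)$ with radical of rank $k$. For fixed $\deg R$ and $\deg W$ it is irreducible by Theorem \ref{thmC}, since it is the stack of extensions of $W$ by $R$.

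\begin{lemma} \label{three}
The pair $(V, \omega)$ has an isotropic subbundle of rank $r$ and degree at least $d$ in each of the following cases.
\begin{enumerate}
\item[(I)] $1 \le k \le r$ and $\rho(d) + \Delta \ge 0$.
\item[(II)] $k > r$ and $ku \le a + r\gamma$.
\item[(III)] $1 \le k \le n - 2r$, $\rho(d) \ge 0$ and $\rho_{W,r}(d) \ge 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(I) We have $2(r-k) \le n-k$. By (\ref{contain}) and Theorem \ref{thmC}, $W$ has an isotropic subbundle of rank $r-k$ and degree at least $d - \deg R$. We take its inverse image in $V$. (If $k = r$, the inequality just says that $\deg R \ge d$.)

(II) The inequality reads $r \deg R - kd \ge r(k-r)\gamma$. By Hirschowitz' bound, which is Theorem \ref{thmA} for $\Gr(r, R)$, the bundle $R$ has a subbundle of rank $r$ and degree at least $d$.

(III) We apply Theorem \ref{maxrank} to $Y \to B_k$, where $Y$ is the variety of pairs $(\omega, S)$ with $S \subset \C^n$ isotropic of dimension $r$ and $S \cap R_0 = 0$. This is an affine bundle over the variety defined in \S\ref{strata} for $W_0$, so (a) holds. Choose a splitting $\C^n = R_0 \oplus W_0$ with $S \subset W_0$. Over $\overline{K}$ we have
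\begin{align*}
G_b &= ( \GL(R_0) \times \Spg(W_0) ) \ltimes \Hom(W_0, R_0), \\
H &= ( \GL(R_0) \times P ) \ltimes \Hom(W_0/S, R_0),
\end{align*}
where $P$ is the maximal parabolic subgroup fixing $S$. Thus (b) holds.

Two points of $G_b/H$ are the graphs of maps $\phi_i \colon S_i \to R_0$, with $S_1, S_2 \subset W_0$ isotropic. The pairs $(S_1, S_2)$ form finitely many $\Spg(W_0)$-orbits, and the stabilizer of such a pair surjects onto $\GL(S_1 \cap S_2)$. Modulo $\Hom(W_0, R_0)$, the pair $(\phi_1, \phi_2)$ is determined by the restriction of $\phi_1 - \phi_2$ to $S_1 \cap S_2$. The only invariant of this map is its rank. This proves (c).

Let $Q$ be a connected group between $H$ and $G_b$. The subspace
\[
\Lie Q / \Lie H \ \subseteq \ \Hom(S, R_0) \oplus ( \Lie \Spg(W_0) / \Lie P )
\]
is stable under the center of $\GL(R_0)$, so it is a sum of subspaces of the two summands. Each of these is zero or the whole summand, since $\Hom(S, R_0)$ is irreducible and $P$ is maximal. If $Q$ contains $\Spg(W_0)$, it contains all the conjugates of $\Hom(W_0/S, R_0)$, and so $Q = G_b$. There are therefore three admissible subgroups, and the corresponding numbers $\chi(N_\sigma / \sigma^* \cD_Q)$ are $\rho(d)$, $\rho_{W,r}(d)$ and $0$.

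Taking $V = R \oplus W$ and using Lemma \ref{irred}, we see that $\Sigma(Y)$ has a component with $\deg S = d$ over the given component of $\Sigma(B_k)$. It is dominant by Theorem \ref{maxrank}. Since the conclusion is a closed condition, it holds for $(V, \omega)$.
\end{proof}

\begin{lemma} \label{component}
Let $(V, \omega)$ be a general point of an irreducible component of the stack of all pairs with invariants $n$, $v$, $L$. If $k \ge 2$, then $a \ge -k\gamma/2$.
\end{lemma}

\begin{proof}
Locally over the stack of vector bundles, the stack of all pairs is the kernel of a map of vector bundles computing the cohomology of $\wedge^2 V^* \otimes L$. So each component has dimension at least $\chi(\wedge^2 V^* \otimes L) - \chi(\End V)$. On the other hand, our component is dominated by a component of $\Sigma(B_k)$, which has dimension
\[
\chi(\wedge^2 W^* \otimes L) - \chi(\End V) + \chi(R^* \otimes W)
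\]
by Lemma \ref{smooth}. Comparing the two, we obtain
\begin{align*}
0 &\ge \chi(R^* \otimes W^* \otimes L) - \chi(R^* \otimes W) + \chi(\wedge^2 R^* \otimes L) \\
&= 2k\varepsilon - (k-1) \left( a + k\gamma/2 \right).
\end{align*}
As $\varepsilon \ge 0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}, $(2) \Rightarrow (1)$]
By closedness we may assume that $(V, \omega)$ is as in Lemma \ref{component}. If $k = 0$, then $n$ is even, $\delta \ge 0$ and $c = 0$, and Theorem \ref{thmC} applies. So let $k \ge 1$, and put $w = (a + r\gamma)/k$. The inequality in (II) says that $u \le w$. Since $-\delta \le a$, the assumption $\lambda(d) \ge 0$ gives $nu \le kw$ by (\ref{lr}). Hence
\begin{equation} \label{wpos}
\text{(II) applies whenever $k > r$ and $w \ge 0$.}
\end{equation}

Suppose first that we are in one of the first two cases of (\ref{defc}). Then $a \ge -\delta > -\gamma$, so $w > 0$, and (\ref{wpos}) deals with $k > r$. Let $k \le r$, and put $\kappa = 1$ for odd $n$ and $\kappa = 2$ for even $n$. Then $k \ge \kappa$, and $c$ is the value of the expression $\Delta$ at $(k, a, \varepsilon) = (\kappa, -\delta, 0)$. Since $n - 2r + 1 \ge 0$, we have $\Delta \ge c$, and (I) applies.

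In the last case of (\ref{defc}) we have $\rho(d) \ge 0$. There are four possibilities.

\textit{Case 1: $2 \le k \le r$.} Lemma \ref{component} gives $\Delta \ge k(n-2r+k)\gamma/2 \ge 0$, and (I) applies.

\textit{Case 2: $r < k \le n - 2r$.} If $\rho_{W,r}(d) \ge 0$, then (III) applies. Otherwise $a > ku$ by (\ref{transv}), and (II) applies.

\textit{Case 3: $k > r$ and $k > n-2r$.} By parity, $k \ge n - 2r + 2$. By (\ref{wpos}) we may assume $w < 0$, and by Lemma \ref{component} we have $w \ge -\gamma/2$. From $\rho(d) \ge 0$ and (\ref{lr}),
\[
(n-r+1)u \le kw - \frac{r-1}{2} \gamma \le (n-2r+2)w + (r-1)w = (n-r+1)w .
\]
So (II) applies.

\textit{Case 4: $k = 1$.} If $n = 2r-1$, then $\Delta = \varepsilon \ge 0$ and (I) applies. Let $n \ge 2r+1$. If $\rho_{W,r}(d) \ge 0$, then (III) applies. Otherwise $a > u$ by (\ref{transv}), and formula (\ref{lr}) for $W$ gives $(n-r)u > -\varepsilon$. Hence $(n-r)a + \varepsilon > 0$. As $0 \le n-2r+1 \le n-r$ and $\varepsilon \ge 0$, we get $(n-2r+1)a + \varepsilon \ge 0$. Thus $\Delta \ge 0$, and (I) applies.
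\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thmB}, $(1) \Rightarrow (2)$]
Both $\lambda$ and $\rho$ are decreasing functions of $d$. Take $\omega = 0$ and $V$ very general. By Lemma \ref{smooth} (1) for the Grassmannian, every subbundle $S$ of rank $r$ satisfies $\lambda(\deg S) \ge 0$. So (1) implies $\lambda(d) \ge 0$.

It remains to find a pair in which every isotropic subbundle $S$ of rank $r$ satisfies $\rho(\deg S) + c \ge 0$. For $n$ even and $\delta \ge 0$, a general point of $\cA$ will do. Otherwise, put $k = 1$ for odd $n$ and $k = 2$ for even $n$. Let $(V, \omega)$ be a very general point of the component of $\Sigma(B_k)$ with $\varepsilon = 0$ and $a = -\delta$.

Let $S \subset V$ be isotropic of rank $r$, and from now on write $d$ for its degree. Let $A = S \cap R$, of rank $j$. Let $S' \subseteq W$ be the saturation of $S/A$, let $t$ be the length of $S'/(S/A)$, and let $V' \subseteq V$ be the inverse image of $S'$. The configurations
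\[
A \subseteq R_0, \qquad S' \subseteq W_0 \text{ isotropic}, \qquad A \subseteq S \subseteq V'
\]
in $\C^n$, together with the form, make up a $\cG$-variety over $B_k$. It is obtained from the variety of \S\ref{strata} for $W_0$ by taking two Grassmannian bundles. Our triple $(A, S', S)$ is a section lying generically in the dense orbit. As $(V, \omega)$ is very general, the component containing this section dominates that of $(V, \omega)$. Comparing dimensions by Lemma \ref{smooth} (1), we get
\begin{equation} \label{count}
\chi(\Hom(A, R/A)) + \rho_{W, r-j}(\deg S') + \chi(\Hom(S/A, V'/S)) \ge 0 .
\end{equation}

Here $\deg S' = d - \deg A + t$ and $\deg (V'/S) = \deg (R/A) + t$. The coefficient of $t$ in (\ref{count}) is $2(r-j) - (n-k) - 1$, which is negative. So the inequality persists when we put $t = 0$. Its left side then becomes
\[
\begin{cases}
\rho(d) & \text{if } j = 0, \\
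\rho(d) + \Delta & \text{if } j = k, \\
\rho(d) + (n-2r)(\alpha + \gamma) & \text{if } j = 1, \ k = 2,
\end{cases}
\]
where $\alpha = \deg A - \ell/2$. By (\ref{defc}) we have $0 \le c$ and $\Delta \le c$. In the third case, $R$ is a very general bundle of rank two, so $\chi(\Hom(A, R/A)) = -\delta - 2\alpha - \gamma \ge 0$. Since $\delta < 0$ in this case,
\[
(n-2r)(\alpha + \gamma) \le (n-2r)(\gamma - \delta)/2 \le c .
\]
Thus $\rho(d) + c \ge 0$ in all three cases.
\end{proof}

\section{The two deferred proofs}

In both subsections we modify a bundle at a point $x \in X$ by changing the gluing between $X \setminus \{x\}$ and the formal disc at $x$. This can be done in families, by Beauville--Laszlo \cite{BL}. We write $z$ for a local coordinate at $x$.

\subsection{Proof of Lemma \ref{reglue}}

Let $\beta = \sigma_0 + \xi$, where $F$ is the fiber over a general point $x$. Near $x$, the group scheme $\cG$ is semisimple and $Y$ is its quotient by the stabilizer of $\sigma_0$, a parabolic subgroup. Over $\C[[z]]$ these data become constant. So we may identify them there with a complex group $G_0$, the variety $F = G_0/P_0$ and its base point.

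Let $\nu$ be an element of the coroot lattice of a maximal torus in $P_0$. Let $E$ be obtained by regluing the trivial torsor with $\nu(z) \in G_0(\C((z)))$. Since $\nu(z)$ fixes the base point, $\sigma_0$ induces a section $\sigma$ of $Y^E$. Let $M$ be a linearized line bundle, and let $\theta$ be the character by which $P_0$ acts on its fiber at the base point. Then $\sigma^* M$ is obtained by regluing $\sigma_0^* M$ with $z^{\langle \theta, \nu \rangle}$.

The coroot lattice surjects onto $H_2(F, \Z)$. Up to a sign independent of $M$ and $\nu$, the number $\langle \theta, \nu \rangle$ is the degree of $M|_F$ on the image of $\nu$. Hence $(E, \sigma)$ has class $\beta$ for a suitable $\nu$.

It remains to see that $E \in \Bun^0_\cG$. The matrix $\mathrm{diag}(z, z^{-1})$ is a product of elementary matrices. Therefore $\nu(z)$ is a finite product $\prod_i x_{\alpha_i}(h_i)$ of elements of root subgroups, with $h_i \in \C((z))$. Regluing with $\prod_i x_{\alpha_i}(t h_i)$ for $t \in \C$ gives a family joining the trivial torsor to $E$. \qed

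\subsection{Proof of Lemma \ref{irred}}

We allow $r = d = 0$ in the first part of the proof, so that the argument for $\Sigma_d$ covers $\cA$.

Consider the stack of pairs $(U, S)$, where $U$ is a bundle of rank $n$ with an everywhere nondegenerate alternating form with values in $L$, and $S$ is an isotropic subbundle of rank $r$ and degree $d$. The map $(U, S) \mapsto (S, S^\perp/S)$ is smooth and surjective with connected fibers, since it comes from dividing a parabolic subgroup by its unipotent radical. Its target is connected, because the degree of $S$ is fixed and the symplectic group is simply connected. So this stack is nonempty and irreducible.

It remains so if we add the choice of distinct points $x_1, \ldots, x_\delta$ and of hyperplanes $\Pi_i \subset U|_{x_i}$ containing $S|_{x_i}$. These data give a point $(V, \omega, S)$ of $\Sigma_d$, with
\[
V = \Ker \Big( U \to \bigoplus_i U|_{x_i} / \Pi_i \Big).
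\]

We claim that a general point of any component of $\Sigma_d$ arises in this way. The Pfaffian has degree at most one in each matrix entry, so it defines a reduced divisor on $Y$. By Lemma \ref{smooth} (2), we may assume that the Pfaffian of $\omega$ has $\delta$ simple zeros $x_i$. The kernel of $\omega$ at $x_i$ then has dimension two. By the same lemma and the codimension count in \S\ref{strata}, we may assume that this kernel is not contained in $S|_{x_i}$. Choose a local section $w_i$ of $V$ whose value at $x_i$ lies in the kernel but not in $S|_{x_i}$. Let $U$ be generated by $V$ and the sections $w_i / z_i$, where $z_i$ is a local coordinate at $x_i$. Then $\omega$ extends to an everywhere nondegenerate form on $U$, and $S$ is still a subbundle of $U$. This proves the claim, and with it the irreducibility.

For the last assertion, let $r \ge 1$. By induction it suffices to show that the image of any $(V, \omega, S) \in \Sigma_{d+1}$ lies in the closure of the image of $\Sigma_d$. Take a point $x$ at which $\omega$ is nondegenerate, and a formal symplectic frame $e_1, f_1, \ldots, e_{n/2}, f_{n/2}$ at $x$ in which $S$ is spanned by $e_1, \ldots, e_r$. For $t \in \C$, let $V_t$ agree with $V$ away from $x$, and be spanned at $x$ by the same frame with $e_1$ replaced by $e_1 + t f_1 / z$. The new frame is again symplectic, so $(V_t, \omega)$ is a family in $\cA$ with $V_0 = V$. For $t \ne 0$, the subbundle of $V_t$ which agrees generically with $S$ is spanned at $x$ by $z e_1, e_2, \ldots, e_r$. It is isotropic of degree $d$, as required. \qed

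\end{document}
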